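# Explicit Capacity-Achieving Codes for Constant-Depth Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the constant-depth channel model, a binary codeword of length $n$ is corrupted in at most $pn$ positions by a Boolean circuit of constant depth. The circuit sees the whole codeword and may depend on the code and on the message. The sender may toss coins, but shares no randomness with the receiver. Explicit codes of the optimal rate $1-H(p)$ are known in this model for list decoding. For unique decoding, the known efficient constructions require a randomly chosen code or an unproven hardness assumption, and they handle circuits of a fixed polynomial size. In this paper we construct, unconditionally and for every $p<\frac14$, explicit uniquely decodable codes of rate approaching $1-H(p)$ for circuits of depth $d$ and size $2^{n^\alpha}$, where $\alpha$ is any constant below $\frac1{3(d-1)}$. We obtain the same rate when each received bit is computed by its own decision tree of depth $n^\alpha$, for any $\alpha<1$. The proof carries the two-step argument of Haviv and Langberg from online channels over to channels of low sensitivity.

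## 1 Introduction

Suppose that Alice encodes a message $m$ as a string $x$ of $n$ bits, a channel flips at most $pn$ of these bits, and Bob has to recover $m$ from the resulting string $y$. How long the message can be depends on how the flipped positions are chosen.

If they are chosen at random, the best rate is $1-H(p)$, where $H$ is the binary entropy function, and it is approached by codes with efficient algorithms. If they are chosen by an unrestricted adversary who knows $x$, the best rate is unknown, but it is strictly smaller than $1-H(p)$ for every $0<p<\frac12$ [20].

Between these two models lie the *computationally bounded channels* of Lipton [16]. Such a channel knows $x$ and is malicious, but the map from $x$ to $y$ must be simple. We study this model in the form given to it by Guruswami and Smith [8], in which Alice has private coins and there is no shared key or other setup. Our main concern is with channels computed by circuits of constant depth and unbounded fan-in. Strong lower bounds are known for these circuits, so one may hope for codes whose correctness rests on no assumption. Can an explicit code withstand such circuits at the rate that is optimal for random noise?

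### 1.1 Related Work

Guruswami and Smith [8] gave explicit codes of rate approaching $1-H(p)$ for channels that add a fixed error vector. For circuits of a fixed polynomial size they gave a randomized construction in which Bob outputs a short list of messages. They also proved that for $p>\frac14$ even memoryless channels rule out unique decoding at a positive rate. For constant-depth circuits, Shaltiel and Silbak obtained the following unconditional result.

**Theorem 1.1** ([23]). *For every $p\in(0,\frac12)$, $\varepsilon>0$ and $d$ there is an explicit code of rate at least $1-H(p)-\varepsilon$ that is list decodable, with lists of constant size, against circuits of depth $d$ and size $2^{n^{\Omega(1/d)}}$.*

Unique decoding at rate $1-H(p)$, for $p<\frac14$, was later achieved for two other classes. For channels that read the codeword once with $n^{\delta}$ bits of memory, where $\delta=\delta(p)>0$, explicit codes were given in [24], following the list-decodable codes of [14]. That class does not contain ours, since a circuit may read each bit many times. For general circuits of a fixed polynomial size, a randomized construction was given in [25]. It was made explicit in [26] under the assumption that $\mathsf E$ is hard for nondeterministic circuits of exponential size. The decoders of [25, 26] are allowed more time than the size of the channel.

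There is also a line of work that uses keys, public seeds or cryptographic assumptions; see [18] and the references therein. Non-malleable codes for constant-depth circuits are known unconditionally [2], but they allow Bob to output an unrelated message. To our knowledge, no unconditional explicit construction with unique decoding and rate approaching $1-H(p)$ was known for constant-depth circuits, even of polynomial size.

The argument we use originates in the study of *online* channels, which must decide whether to flip each bit before seeing the next one. Haviv and Langberg [10] showed that for small $p$ such channels allow rates above the Gilbert-Varshamov bound. Chen, Jaggi and Langberg [5] later determined their capacity.

### 1.2 Our Results

We call a code *explicit* if its encoder and decoder are uniform polynomial-time algorithms. It has *error $\delta$* against a class of channels if, for every message and every channel in the class, the probability that the channel flips at most $pn$ bits and Bob fails to output the message is at most $\delta$.

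**Theorem 1.2.** *Let $p\in(0,\frac14)$, $\varepsilon>0$, $a\in\mathbb N$, $d\ge2$ and $0<\alpha<\frac1{3(d-1)}$. For all sufficiently large $n$ there is an explicit code of length $n$ and rate at least $1-H(p)-\varepsilon$ that has error $n^{-a}$ against channels computed by circuits of depth $d$ and size $2^{n^\alpha}$.*

The rate is optimal, because a circuit can add any fixed error vector. The threshold $\frac14$ is optimal by [8]. Note that the channel is allowed to be far larger than the running times of Alice and Bob.

A simpler version of the code handles channels in which every received bit is determined by its own adaptive queries to the codeword.

**Theorem 1.3.** *Let $p\in(0,\frac14)$, $\varepsilon>0$, $a\in\mathbb N$ and $0<\alpha<1$. For all sufficiently large $n$ there is an explicit code of length $n$ and rate at least $1-H(p)-\varepsilon$ that has error $n^{-a}$ against channels in which each output bit is computed by a decision tree of depth $n^\alpha$.*

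Here the range of $\alpha$ is best possible, since $\alpha=1$ gives the unrestricted adversary. Two questions remain open. Our error is an arbitrary inverse polynomial, and the exponent of the running time grows with $a$, so we do not obtain negligible error. Also, the bound on $\alpha$ in Theorem 1.2 is a third of the exponent $\frac1{d-1}$ in the lower bound for parity.

### 1.3 Techniques and Proof Overview

Haviv and Langberg [10] cut an online transmission into two steps. The channel has to fix its first-step error while exponentially many continuations of the codeword are still possible, and whatever it chooses is harmful for only a few of them. In the form given to this idea in [5], the first step determines a list of rival messages. The second step contains fresh secrets of Alice, and with overwhelming probability it is far from the encodings of all the rivals.

A circuit sees the entire codeword, so it has no first step. Our main observation is that low sensitivity provides one. Divide the codeword into many windows, and draw the secrets of one window again. Typically only a small fraction of the received word changes. Hence, up to a small perturbation, *the received word is fixed before the secrets of this window are drawn*. If Bob's candidates can be confined to a small set that tolerates such a perturbation, then the window behaves like a second step, and on it every wrong candidate is at relative distance about $\frac12$ from the codeword.

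Unlike in the online model, almost every window can play this role. A wrong candidate is therefore at distance about $\frac n2$ from the whole codeword. As $2p<\frac12$, it cannot be within $pn$ of the received word. The conflict between low sensitivity and good codes was exploited earlier by Lovett and Viola [17] to prove lower bounds for sampling.

It remains to ensure that the sent message is one of Bob's candidates. As in [16, 8], Alice permutes a concatenated code so that the errors spread evenly over its blocks. She draws the permutation from a family of polynomial size, all of which Bob tries, and she must hide her choice from the channel. Against decision trees, a little randomness inside each block suffices.

Against circuits she needs a pseudorandom mask, whose seed has to reach Bob. The idea of hiding such control information inside the codeword is from [8]. We implement it with two faint signals, of amplitudes $n^{-1/3}$ and $n^{-1/6}$. The first has a seed short enough to enumerate, and it carries the seed of the second. The second carries the seed of the mask. Bob reads each signal by averaging over many positions, as in covert communication [3]. That faint signals are easy to hide from constant-depth circuits is the principle behind [4, 21], and we use the generator of [4].

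Section 2 collects the tools we need, and Section 3 proves the two theorems.

## 2 Preliminaries

### 2.1 Notations and Standard Definitions

Bits of a codeword are written as $\pm1$. For $x,y\in\{\pm1\}^n$, we write $xy$ for the coordinatewise product, $\operatorname{dist}(x,y)$ for the Hamming distance, and $\langle x,y\rangle=n-2\operatorname{dist}(x,y)$. Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. We always assume that $n$ is large. Asymptotic notation is uniform over messages and channels, and may depend on all constant parameters.

A random string is *$t$-wise independent* if any $t$ of its bits are uniform. Such a string of length $n$ can be generated in polynomial time from $O(t\log n)$ random bits. We use Hoeffding's inequality, both for independent variables and for sampling without replacement [11]. We also use Maurey's inequality [19]: if a function $Q$ of a uniform permutation of at most $n$ points changes by $O(1)$ under any transposition, then $\Pr[|Q-\mathbf EQ|>z]\le2e^{-\Omega(z^2/n)}$.

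**Theorem 2.1** ([12]; see also [13]). *For all constants $t,A$ there is a family of permutations of $[n]$, indexed by seeds of length $O(\log n)$ and computable in polynomial time, with the following property. Under a random member of the family, the images of any $t$ points are within statistical distance $n^{-A}$ of their images under a uniform permutation.*

Our outer code is a standard consequence of the work of Guruswami and Rudra [7]. The derivation is given in the appendix.

**Claim 2.2.** *For every $\varepsilon\in(0,1)$ and $L\in\mathbb N$ there are $\gamma>0$ and $b_*\in\mathbb N$ such that the following holds for every fixed multiple $b_0$ of $b_*$ and all large $N$. There is a polynomial-time encoder $\mathsf O$ from $\lfloor(1-\varepsilon)b_0N\rfloor$ bits to $(\{0,1\}^{b_0})^N$. Given lists $\Lambda_1,\dots,\Lambda_N$ of size at most $L$, one can find in polynomial time all $m$ such that $\mathsf O(m)_j\notin\Lambda_j$ for at most $2\gamma N$ indices $j$.*

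The next two facts concern objects of constant size, which can be found by exhaustive search.

**Fact 2.3.** *Let $\mathcal N\subseteq\{\pm1\}^b$ satisfy $2^{b_0}|\mathcal N|\le2^{(1-\varepsilon)b}$, and let $L=\lceil1/\varepsilon\rceil$. There is a map $g:\{0,1\}^{b_0}\to\{\pm1\}^b$ such that, for every $z$, at most $L$ symbols $\sigma$ satisfy $z\,g(\sigma)\in\mathcal N$.*

**Proof:** For a random $g$, a given $z$ violates this with probability at most $2^{-\varepsilon b(L+1)}<2^{-b}$. ∎

**Fact 2.4.** *Fix $\theta>0$, let $w$ be large, and let $\mathcal T$ be a set of size $O(w)$. There is a map $\psi:\mathcal T\to\{\pm1\}^w$ with the following property. For every $z\in\{\pm1\}^w$, at most $\theta^{-2}$ elements $\tau\in\mathcal T$ satisfy $\langle\psi(\tau)\psi(\tau'),z\rangle>2\theta w$ for some $\tau'\ne\tau$.*

**Proof:** Choose $\psi$ at random, and associate the vector $\psi(\tau)\psi(\tau')$ with each unordered pair of distinct elements. The product of the vectors of two different pairs is uniform. By Hoeffding's inequality and a union bound, we can fix $\psi$ so that any two such vectors have inner product at most $\theta^2w$.

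Suppose that $J\ge1$ of the vectors have inner product greater than $2\theta w$ with $z$. Applying Cauchy-Schwarz to their sum gives $(2\theta wJ)^2<w(Jw+J^2\theta^2w)$, so $J<1/(3\theta^2)$. These pairs involve at most $2J$ elements. ∎

### 2.2 The Channel Model, Sensitivity and Fourier Growth

A *channel* is a map from $\{\pm1\}^n$ to itself. Our bounds extend to random choices of a channel by averaging. Circuits consist of AND and OR gates of unbounded fan-in over the input variables and their negations.

A *restriction* of a function fixes some of its variables. A *projection* replaces each variable by a constant or by one of $\pm z_1,\dots,\pm z_K$, where $z_1,\dots,z_K$ are $K\le n$ new variables. Neither operation increases the size or depth of a circuit, or the depth of a decision tree. The *sensitivity* of a Boolean function at a point is the number of coordinates whose flip changes its value.

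**Definition 2.5.** *A function $f:\{\pm1\}^n\to\{\pm1\}$ is* $k$-stable *if every projection of $f$ has sensitivity greater than $k$ on at most an $n^{-\log n}$ fraction of its inputs. A function $f:\{\pm1\}^n\to[-1,1]$ has* growth $B$ *if every restriction $f'$ of $f$ satisfies $\sum_{|A|=\ell}|\widehat{f'}(A)|\le B^\ell$ for all $\ell\ge1$.*

Here $\widehat f(A)$ is the coefficient of $\prod_{i\in A}x_i$ in the multilinear polynomial that represents $f$. We use this polynomial to evaluate $f$ on $[-1,1]^n$. Thus $f(\mu)=\mathbf Ef(x)$ when the bits $x_i$ are independent with means $\mu_i$.

A decision tree of depth $k$ is clearly $k$-stable. For circuits we need the switching lemma in the following form. Let $\mathcal R_\rho$ be the random restriction that leaves each variable free with probability $\rho$ and otherwise sets it uniformly.

**Theorem 2.6** ([22], building on [9]). *Let $f$ be computed by a circuit of constant depth $d$ and size $S\ge n$ on at most $n$ variables. For $\lambda=O(\log S)^{d-1}$, and for all $\rho$ and all integers $t\ge0$, the probability that $f|_{\mathcal R_\rho}$ requires decision tree depth at least $t$ is at most $(\lambda\rho)^t$.*

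**Claim 2.7.** *Every such $f$ is $O(\lambda\log^2n)$-stable, and every product of at most $J$ such functions has growth $2^{J+2}\lambda$.*

**Proof:** Let $f'$ be a projection of $f$, and put $t=\lceil\log^2n\rceil+1$ and $\rho=1/(2\lambda)$. Sample $\mathcal R_\rho$ by choosing a uniform point $z$ and then the free variables. If the sensitivity at $z$ exceeds $4\lambda t$, then with probability at least $\frac12$ at least $t$ sensitive variables are free, which forces depth at least $t$. Such points $z$ therefore have probability at most $2\cdot2^{-t}\le n^{-\log n}$.

Now let $F$ be a restriction of a product of $J$ such functions, and put $\rho=1/(2^{J+1}\lambda)$. Let $D_1,\dots,D_J$ be the decision tree depths of the factors under $\mathcal R_\rho$. The coefficient of $A$ in $F|_{\mathcal R_\rho}$ has expectation $\rho^{|A|}\widehat F(A)$. The absolute values of the coefficients of a tree of depth $D$ sum to at most $2^D$. By Hölder's inequality,

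$$\rho^\ell\sum_{|A|=\ell}|\widehat F(A)|\le\mathbf E\,2^{D_1+\dots+D_J}\le\max_i\mathbf E\,2^{JD_i}\le\sum_{t\ge0}2^{Jt}2^{-(J+1)t}=2.$$

Hence the growth is at most $2/\rho$. ∎

The second part of the next fact, and the theorem that follows it, are due to Chattopadhyay, Hatami, Hosseini and Lovett [4].

**Fact 2.8.** *Suppose that $f$ has growth $B$.*

1. *The function $x_if(x)$ has growth $B+1$.*
2. *If $\mu\in[-1,1]^n$, $\rho\le1$, and $|\delta_i|\le\rho(1-|\mu_i|)$ for all $i$, then $z\mapsto f(\mu+\delta z)$ has growth $\rho B$.*

**Proof:** For (1), only restrictions that leave $x_i$ free need an argument. Write the restriction of $f$ as $f_0+x_if_1$, where $f_0$ and $f_1$ are the half-sum and half-difference of two further restrictions. The level-$\ell$ coefficients of $f_1+x_if_0$ have absolute sum at most $B^\ell+B^{\ell-1}\le(B+1)^\ell$.

For (2), fix each variable $i$ to the sign of $\mu_i$ independently with probability $|\mu_i|$. The average of the resulting restrictions of $f$ is the function $z\mapsto f(\mu+(1-|\mu|)z)$. Scaling each variable by a factor of absolute value at most $\rho$ multiplies the level-$\ell$ coefficients by at most $\rho^\ell$. Fixing $z_i$ amounts to changing $\mu_i$ and setting $\delta_i=0$, so the bound holds for restrictions as well. ∎

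**Theorem 2.9** ([4]). *For every constant $A$ and $1\le B\le n$ there is a polynomial-time generator $G$, with seed length $O(B^2\log^3n)$, such that $|\mathbf E_sf(G(s))-\mathbf E_xf(x)|\le n^{-A}$ for every $f:\{\pm1\}^n\to[-1,1]$ of growth $B$, where $s$ and $x$ are uniform.*

Since we apply this theorem to real-valued functions, its proof is recalled in the appendix.

## 3 Proofs of Theorems 1.2 and 1.3

The two codes have a common part, which we describe in Section 3.1. Decoding can fail because Bob accepts a wrong message or because he does not accept the right one. These two events are treated in Sections 3.2 and 3.3. In Sections 3.4 and 3.5 we complete the two constructions and prove the theorems.

It suffices to obtain rate $1-H(p)-6\varepsilon$, which we assume to be positive. We also assume that $n$ is divisible by the constant $b$ defined below. For other lengths, use the code for slightly larger $p$, $\alpha$ and $a$, and append fewer than $b$ fixed bits.

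### 3.1 The Payload and the Decoder

We choose constants in the following order. The integers $q\ge1$ and $t\ge0$ are given in Sections 3.4 and 3.5, and depend only on $a$, $\alpha$ and $d$.

1. Choose $p_1\in(p,\frac14)$ with $H(p_1)\le H(p)+\varepsilon$, and let $\Delta=p_1-p$. Choose $\theta>0$ with $\frac12-3\theta>2p_1$. Apply Claim 2.2 with $L=\lceil1/\varepsilon\rceil$ to obtain $\gamma$ and $b_*$.

2. Let $\Phi$ be a polynomial-time encodable code over an alphabet $\Sigma$ of constant size, with relative distance at least $1-\theta$, that maps messages of up to $n$ bits to $R_0n$ symbols [1]. By repeating and padding a code of larger distance, we may take the constant $R_0$ to be a power of two.

3. Let $w$ be a large power of two, $R=R_0w$, and $\mathcal T=[R]\times\Sigma$. We require $R\ge\theta^{-3}$ and $|\mathcal T|\le2^{\varepsilon w}$. Take $\psi$ from Fact 2.4.

4. Let $M\ge8/(\gamma\Delta^2)$ be a large integer and $b=Mw$. By the Varshamov bound, applied to the dual code, there is a subgroup $V\subseteq\{\pm1\}^b$ of size at most $2b^{tw}$ whose uniform element is $tw$-wise independent. We require $\log|V|\le\min(\varepsilon,\theta^2)M$ and $\varepsilon b\ge b_*$.

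5. Let $\mathcal N\subseteq\{\pm1\}^b$ consist of all products of three vectors: one with at most $p_1b$ entries equal to $-1$, one in $V$, and one in $\psi(\mathcal T)^M$. Then $|\mathcal N|\le2^{(H(p_1)+2\varepsilon)b}$. Let $b_0$ be the largest multiple of $b_*$ that is at most $(1-H(p_1)-3\varepsilon)b$, and take $g$ from Fact 2.3.

Put $N=n/b$, and let $\mathsf O$ be the code of Claim 2.2. Its messages are our messages, so the rate is at least

$$(1-\varepsilon)(1-H(p)-5\varepsilon)-1/n\ge1-H(p)-6\varepsilon.$$

Cut $[n]$ into $n'=n/w=NM$ consecutive *slots* of length $w$. Let $\Pi$ be the family of permutations of $[n']$ from Theorem 2.1, for $4q+t+1$ points and statistical distance at most $n^{-8q-t-1}$. A permutation $\pi$ gives slot $u$ the *rank* $\pi(u)$. For $j\in[N]$, the $j$th *$\pi$-block* consists of the slots of ranks $(j-1)M+1,\dots,jM$, in this order. Index the symbols of $\Phi(m)$ by $[n']\times[R]$.

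For $v\in V^N$ and $r\in[R]^{n'}$ we define two words of length $n$:

- $P(m,\pi,v)$ equals $g(\mathsf O(m)_j)\,v_j$ on the $j$th $\pi$-block.
- $T(m,r)$ equals $\psi(r_u,\Phi(m)_{u,r_u})$ on slot $u$.

We call $r_u$ the *secret* of slot $u$, and $(r_u,\Phi(m)_{u,r_u})$ its *tag*. Tags of this kind are familiar from [15, 6].

**Encoding.** Alice chooses $\pi\in\Pi$, $v$ and $r$ uniformly and independently. She also chooses a *mask* $G$ from a set $\mathcal G\subseteq\{\pm1\}^n$, and forms the *payload*

$$c=G\cdot P(m,\pi,v)\cdot T(m,r).$$

The transmitted word $x$ is equal or close to $c$, and $y$ denotes the received word. Both of our encoders have the following property.

(∗) Some of Alice's coins, called *global*, determine $\pi$, $v$ and $G$. Conditioned on them, each $r_u$ is uniform, and the pairs $(r_u,x|_u)$ for different slots $u$ are independent.

**Decoding.** Bob first computes from $y$ a polynomial number of *proposals* $(\pi',G')\in\Pi\times\mathcal G$, in a way specified later. For each proposal he forms the lists

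$$\Lambda_j(y,\pi',G')=\{\sigma\mid(yG')|_{j\text{th }\pi'\text{-block}}\cdot g(\sigma)\in\mathcal N\},\qquad j\in[N],$$

each of size at most $L$. He finds all *candidates*, namely the messages $m'$ for which $\mathsf O(m')$ misses at most $\gamma N$ of the lists. He *accepts* a candidate $m'$ if

$$\min_{v',r'}\ \operatorname{dist}\big(y,\ G'\cdot P(m',\pi',v')\cdot T(m',r')\big)\le p_1n.$$

The minimum can be computed separately on each $\pi'$-block, so all of this takes polynomial time. Bob outputs any accepted message.

### 3.2 Errors Caused by Accepting a Wrong Message

The following lemma contains the two-step argument. It holds no matter how Bob computes his proposals.

**Lemma 3.1.** *Suppose that (∗) holds and that every output bit of the channel is $k$-stable, where $k\ge1$ and $k(\log|\mathcal G|+\log n)=o(n)$. Then the probability that $\operatorname{dist}(y,c)\le p_1n$ and Bob accepts a message other than $m$ is $n^{-\omega(1)}$.*

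**Proof:** Fix the global coins. As $\Pi$ has polynomial size, it suffices to consider proposals with one fixed permutation $\pi'$. Partition the $\pi'$-blocks into $K=\lceil2bk/(\gamma\theta)\rceil$ *windows*, each with $\lfloor N/K\rfloor$ or $\lceil N/K\rceil$ blocks. Note that $K=o(N)$. We regard a window $U$ as a set of slots, so that

$$|U|\le2n'/K\qquad\text{and}\qquad|U|=\Omega(n/k)=\omega(\log|\mathcal G|+\log n).$$

Let $\widetilde x$ be an independent copy of $x$, with the same global coins. Let $x^U$ agree with $\widetilde x$ on $U$ and with $x$ elsewhere, and let $y^U$ be the output of the channel on $x^U$. By (∗), the word $y^U$ is independent of the secrets $(r_u)_{u\in U}$.

We first show that $y^U$ is usually close to $y$. Take two independent copies $x^{+},x^{-}$ of $x$ and a uniform $z\in\{\pm1\}^K$. Since different windows are independent, the pair $(x,\widetilde x)$ can be sampled by setting $x|_U=x^{z_U}|_U$ and $\widetilde x|_U=x^{-z_U}|_U$ for every $U$. Once $x^+$ and $x^-$ are fixed, each bit of $y$, as a function of $z$, is a projection of an output bit of the channel. Flipping $z_U$ turns $y$ into $y^U$. By stability, except with probability $n\cdot n^{-\log n}$,

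$$\sum_U\operatorname{dist}(y,y^U)\le kn.\tag{1}$$

Call $U$ *unstable* if $\operatorname{dist}(y,y^U)>\gamma N$. When (1) holds there are at most $kb/\gamma\le\theta K/2$ unstable windows, and they contain at most $\theta n'$ slots.

Next we treat one window $U$ as a second step. Let $\mathcal L_U$ be the set of pairs $(G',m')$, with $G'\in\mathcal G$ and $m'\ne m$, for which $\mathsf O(m')$ misses at most $2\gamma N$ of the lists $\Lambda_j(y^U,\pi',G')$. By Claim 2.2, $|\mathcal L_U|\le|\mathcal G|\cdot n^{O(1)}=2^{o(|U|)}$. Condition on $y^U$. This fixes $\mathcal L_U$ and leaves the secrets in $U$ independent and uniform.

Fix $(G',m')\in\mathcal L_U$ and the values $v'_j\in V$ for the blocks in $U$. Call a slot $u\in U$ *close* if, for some value of $r'_u$, the words $c$ and $G'P(m',\pi',v')T(m',r')$ differ in fewer than $(\frac12-\theta)w$ positions of $u$. Whether $u$ is close depends only on $r_u$. If $u$ is close, then the two tags $\tau,\tau'$ satisfy

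$$\big\langle\psi(\tau)\psi(\tau'),\ \big(GP(m,\pi,v)\cdot G'P(m',\pi',v')\big)|_u\big\rangle>2\theta w,$$

and the second vector in this inner product is fixed. There are two possibilities.

- If $\tau\ne\tau'$, then by Fact 2.4 the secret $r_u$ lies in a fixed set of at most $\theta^{-2}\le\theta R$ values.
- If $\tau=\tau'$, then $\Phi(m)$ and $\Phi(m')$ agree at $(u,r_u)$. Let $\varphi_u(m')$ be the fraction of values of $r_u$ for which they agree.

So $u$ is close with probability at most $\varphi_u(m')+\theta$. By Hoeffding's inequality, except with probability $e^{-2\theta^2|U|}$,

$$\#\{u\in U\mid u\text{ is close}\}\le\sum_{u\in U}\varphi_u(m')+2\theta|U|.\tag{2}$$

There are $|V|^{|U|/M}\le2^{\theta^2|U|}$ choices of the values $v'_j$. A union bound over these choices, over $\mathcal L_U$ and over the windows shows that (2) holds in all cases, except with probability $n^{-\omega(1)}$.

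Finally, assume (1) and (2). Let $m'\ne m$ be a candidate for a proposal $(\pi',G')$, and let $v',r'$ be arbitrary. If $U$ is not unstable, then the lists formed from $y$ and from $y^U$ differ in at most $\gamma N$ blocks, and hence $(G',m')\in\mathcal L_U$. The distance of $\Phi$ gives $\sum_u\varphi_u(m')\le\theta n'$. Summing (2) over these windows and adding the slots of the unstable ones, we find that at most $4\theta n'$ slots are close. Therefore

$$\operatorname{dist}\big(c,\ G'P(m',\pi',v')T(m',r')\big)\ge(1-4\theta)(\tfrac12-\theta)n\ge(\tfrac12-3\theta)n>2p_1n.$$

If $\operatorname{dist}(y,c)\le p_1n$, the triangle inequality shows that Bob rejects $m'$. ∎

### 3.3 Errors Caused by Missing the Sent Message

Bob finds $m$ when the errors are spread evenly over the $\pi$-blocks. This would be easy to prove if $\pi$ were uniform and independent of the errors. We show that it is enough for the low moments to behave as if this were so.

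Consider the indicators $\mathbf 1[\pi(u)=u']$ and the bits of the words $x$, $y$ and $c$. In Section 3.5 we add two more words to this collection. A *short monomial* is a product of at most $4q$ indicators and at most $4q$ bits from each word. An *ideal experiment* is a joint distribution of these variables in which $\pi$ is a uniform permutation of $[n']$, independent of the tuple of words.

**Definition 3.2.** *The real transmission* matches *an ideal experiment if the expectations of every short monomial in the two differ by $O(n^{-8q})$.*

Call a polynomial $Z$ *simple* if it has degree at most 2 in the indicators, degree at most 2 in each word, and coefficients of absolute sum at most $n^4$. Then $Z^{2q}$ is a combination of short monomials with coefficients of absolute sum at most $n^{8q}$. Thus, when the experiments match, Markov's inequality gives

$$\Pr_{\mathrm{real}}[|Z|>z]\le\frac{\mathbf E_{\mathrm{ideal}}Z^{2q}+O(1)}{z^{2q}}.\tag{3}$$

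**Lemma 3.3.** *Suppose that the real transmission matches an ideal experiment. Then, except with probability $O(n^{-q})$, the following holds: if $\operatorname{dist}(y,c)\le(p+\frac\Delta2)n$ and $(\pi,G)$ is among Bob's proposals, then Bob accepts $m$.*

**Proof:** Let $e_i=(1-y_ic_i)/2$. Write $\bar e$ for the average of $e$ over $[n]$ and $\bar e_j$ for its average over the $j$th $\pi$-block, and put

$$Q(e,\pi)=\sum_{j\in[N]}(\bar e_j-\bar e)^2.$$

Let $\overline Q(e)$ be the average of $Q(e,\pi)$ over all permutations of $[n']$. Under a uniform permutation, $\bar e_j$ is the mean of $M$ numbers in $[0,1]$ sampled without replacement, so $\overline Q(e)\le N/M$.

Each $\bar e_j$ is bilinear in $e$ and the indicators, with coefficients of absolute sum $O(n)$. Hence $Z=Q-\overline Q$ is simple. A transposition affects at most two blocks and so changes $Q$ by at most 2. By Maurey's inequality, $\mathbf E_{\mathrm{ideal}}Z^{2q}=O(n^q)$. Applying (3) with $z=N/M$, we get $Q\le2N/M$ except with probability $O(n^{-q})$.

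Assume this bound, and assume that $\bar e\le p+\frac\Delta2$. Then at most $8N/(M\Delta^2)\le\gamma N$ blocks have $\bar e_j>p_1$. On each of the other blocks, the product of $yG$ with $g(\mathsf O(m)_j)$ equals the product of $yc$, $v_j$ and $T(m,r)$, and so it lies in $\mathcal N$. Thus $m$ is a candidate for $(\pi,G)$. It is accepted because $\operatorname{dist}(y,c)\le p_1n$. ∎

### 3.4 Proof of Theorem 1.3

Take $q=a+1$ and $t=\lceil(8q+2)/(1-\alpha)\rceil$. No mask is needed: $\mathcal G$ contains only the all-ones word, Alice sends $x=c$, and Bob proposes every permutation in $\Pi$. Property (∗) holds with global coins $\pi$ and $v$. In the ideal experiment, $x=c$ is uniform and $y$ is the output of the channel on $x$.

**Lemma 3.4.** *The real transmission matches this ideal experiment.*

**Proof:** A short monomial has the form $J(\pi)F(x)$. Here $J$ is a product of at most $4q$ indicators, and $F$ is computed by a decision tree of depth $D=O(n^\alpha)$ that repeats no query along a path.

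Fix $\pi$ and $r$. Call a leaf *crowded* if its path queries more than $t$ slots of a single $\pi$-block. The vectors $v_j$ are independent of each other, and each is $tw$-wise independent. Hence a leaf that is not crowded is reached with the same probability on the real $x$ as on a uniform input. It follows that the two expectations of $F$ differ by at most twice the probability that a uniform input reaches a crowded leaf.

Now average over $\pi\in\Pi$. Under a uniform permutation, $t+1$ given slots lie in a single block with probability at most $N^{-t}$. So every fixed leaf is crowded with probability at most

$$D^{t+1}\big(N^{-t}+n^{-8q-t-1}\big)=O(n^{-8q}).$$

Thus replacing $x$ by an independent uniform word changes the expectation of $J(\pi)F(x)$ by $O(n^{-8q})$. Replacing $\pi$ by a uniform permutation then changes it by at most $n^{-8q}$. ∎

**Proof of Theorem 1.3:** If the channel flips at most $pn$ bits, then $\operatorname{dist}(y,c)\le pn$. By Lemmas 3.3 and 3.4, the probability that this happens and Bob does not accept $m$ is $O(n^{-a-1})$. By Lemma 3.1 with $k=n^\alpha$ and $|\mathcal G|=1$, the probability that it happens and Bob accepts another message is $n^{-\omega(1)}$. ∎

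### 3.5 Proof of Theorem 1.2

A circuit can try all the permutations in $\Pi$, so here we need a mask. Fix a rational $\kappa\in(0,\frac16)$ with $\alpha(d-1)<\frac13-\kappa$, and set

$$B=n^{1/3-\kappa},\qquad q=\lceil(a+2)/\kappa\rceil,\qquad t=0.$$

The parameter of Theorem 2.6 satisfies $\lambda=O(n^{\alpha(d-1)})=o(B)$. By Claim 2.7, every output bit of the channel is $(B\log^2n)$-stable, and every product of at most $8q$ input and output bits has growth $B$.

Let $\nu\le\Delta/4$ be a constant power of two. Let $\eta_0$ and $\eta_1$ be the largest powers of two not exceeding $n^{-1/3}$ and $n^{-1/6}$ respectively, and let $\eta_2=1-2\nu$. For large $n$ we have $\eta_0+\eta_1\le\nu$. We use three generators with outputs in $\{\pm1\}^n$.

- $G_0$ is $(4q+\lceil9q/\kappa\rceil)$-wise independent. Its seed $s_0$ has length $O(\log n)$.
- $G_1$ is the generator of Theorem 2.9 for growth $\eta_1B/\nu+4q$ and error $n^{-8q}$. Its seed $s_1$ has length $O(n^{1/3-2\kappa}\log^3n)$.
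- $G_2$ is the generator of Theorem 2.9 for growth $B+4q$ and error $n^{-8q}$. Its seed $s_2$ has length $O(n^{2/3-2\kappa}\log^3n)$.

Alice draws $s_0,s_1,s_2$ as independent uniform $\pm1$ strings. Her mask is $G=G_2(s_2)$, and $\mathcal G$ is the image of $G_2$. Write $c^2=c$ for the payload.

For $h\in\{0,1\}$, split the ranks $[n']$ into $|s_{h+1}|$ intervals whose lengths differ by at most one, and associate one bit of $s_{h+1}$ with each interval. The positions of the slots whose ranks lie in a given interval form a *group*. Define $c^h_i$ to be $G_h(s_h)_i$ times the bit associated with the group of $i$. Alice then samples the bits $x_i$ independently, with means

$$\mu_i=\eta_0c^0_i+\eta_1c^1_i+\eta_2c^2_i.$$

Property (∗) holds with global coins $\pi,v,s_0,s_1,s_2$.

Bob makes one proposal for each possible pair $(\pi',s_0')$, using the groups defined by $\pi'$. For $h=0$ and then $h=1$, he sets the bit of $s'_{h+1}$ associated with a group $I$ to the sign of $\sum_{i\in I}y_iG_h(s'_h)_i$. He proposes $(\pi',G_2(s'_2))$. This takes polynomial time.

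We add $c^0$ and $c^1$ to the words of Section 3.3. In the ideal experiment, $c^0,c^1,c^2$ are independent and uniform, $x$ is sampled from them by the same rule, and $y$ is the output of the channel on $x$.

**Lemma 3.5.** *The real transmission matches this ideal experiment.*

**Proof:** A short monomial has the form $J(\pi)\chi_0(c^0)\chi_1(c^1)\chi_2(c^2)F(x)$, where each $\chi_h$ is a product of at most $4q$ bits and $F$ has growth $B$. Averaging over the sampling of $x$ replaces $F(x)$ by $F(\mu)$.

Fix $\pi,v,r$. We replace $c^0$, $c^1$ and $c^2$, in this order, by independent uniform words. The seed $s_h$ is used only in $c^h$ and, if $h\ge1$, in $c^{h-1}$. So when the turn of $c^h$ comes, $s_h$ affects nothing else. Fix all the other randomness. Then $c^h$ is $G_h(s_h)$ times a fixed word, and multiplying the input by a fixed word does not affect growth. Up to a factor of absolute value at most 1, the monomial is

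$$\chi_h(c^h)\,F(\mu'+\eta_hc^h),\qquad\text{where }\mu'=\sum_{h'\ne h}\eta_{h'}c^{h'}\text{ is fixed.}$$

For $h\le1$ we have $|\mu'_i|\le1-\nu$, so by Fact 2.8 the factor $F(\mu'+\eta_hc^h)$ has growth $\eta_hB/\nu$. For $h=2$ we have $|\mu'_i|\le\nu\le1-\eta_2$, so this factor has growth $B$. Multiplying by $\chi_h$ adds at most $4q$ to the growth. By the choice of $G_1$ and $G_2$, the replacements of $c^1$ and $c^2$ each change the expectation by at most $n^{-8q}$.

For $h=0$, only Fourier coefficients of level above $4q+9q/\kappa$ contribute to the change. They come from coefficients of $F(\mu'+\eta_0c^0)$ of level above $9q/\kappa$. This function has growth at most $n^{-\kappa}/\nu$, so the change is at most

$$\sum_{\ell>9q/\kappa}(n^{-\kappa}/\nu)^\ell=O(n^{-9q}).$$

After the three replacements, the words are independent of $\pi$. Replacing $\pi$ by a uniform permutation changes the expectation by at most $n^{-8q}$. ∎

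**Lemma 3.6.** *The probability that $\operatorname{dist}(x,y)\le pn$ and Bob does not propose $(\pi,G)$ is $O(n^{-a-1})$.*

**Proof:** Fix $h\in\{0,1\}$ and a bit of $s_{h+1}$, and let $I$ be its group. The set $I$ depends on $\pi$, but its size does not, and $|I|=\Omega(n/|s_{h+1}|)$. For both values of $h$, our choice of parameters gives

$$\eta_h\sqrt{|I|}=\Omega\big(n^\kappa/\log^{3/2}n\big).\tag{4}$$

Consider the simple polynomial

$$Z=\sum_{i\in I}y_ic^h_i-\eta_h\frac{|I|}{n}\langle x,y\rangle
=\sum_{i\in I}y_i(c^h_i-\eta_hx_i)+\eta_h\Big(\sum_{i\in I}x_iy_i-\frac{|I|}n\langle x,y\rangle\Big).$$

In the ideal experiment, the pairs $(c^h_i,x_i)$ are independent, both entries of each pair are uniform, and $\mathbf E[c^h_ix_i]=\eta_h$. Hence, conditioned on $x$ and $\pi$, the bits $c^h_i$ are independent with means $\eta_hx_i$. This conditioning also fixes $y$ and $I$, so the first sum on the right has independent bounded terms of mean zero.

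Conditioned on $x$ alone, the expression in the large parentheses is a centered sum over $|I|/w$ slots sampled without replacement. Hoeffding's inequality, applied to both sums, gives $\mathbf E_{\mathrm{ideal}}Z^{2q}=O(|I|^q)$.

By Lemma 3.5 and (3), we have $|Z|\le n^{\kappa/2}\sqrt{|I|}$ in the real transmission, except with probability $O(n^{-q\kappa})$. There are fewer than $n$ groups in all, so this bound holds for every group except with probability $O(n^{-a-1})$. If in addition $\operatorname{dist}(x,y)\le pn$, then $\langle x,y\rangle\ge n/2$, and (4) gives

$$\sum_{i\in I}y_ic^h_i\ge\frac{\eta_h|I|}2-n^{\kappa/2}\sqrt{|I|}>0.$$

This says that the sign of $\sum_{i\in I}y_iG_h(s_h)_i$ is the bit of $s_{h+1}$ associated with $I$. Therefore, when Bob tries the true pair $(\pi,s_0)$, he recovers $s_1$ and then $s_2$. ∎

We can now put the pieces together.

**Proof of Theorem 1.2:** For every $i$ we have $c_i\mu_i\ge1-3\nu$, so $x_i\ne c_i$ with probability at most $3\nu/2$. These events are independent given $c^0,c^1,c^2$. Hence $\operatorname{dist}(x,c)\le2\nu n\le\Delta n/2$, except with probability $2^{-\Omega(n)}$. When this holds and the channel flips at most $pn$ bits,

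$$\operatorname{dist}(y,c)\le(p+\tfrac\Delta2)n\le p_1n.$$

By Lemmas 3.3, 3.5 and 3.6, the probability that these conditions hold and Bob does not accept $m$ is $O(n^{-a-1})$. Moreover, with $k=B\log^2n$,

$$k(\log|\mathcal G|+\log n)=O\big(n^{1/3-\kappa}\cdot n^{2/3-2\kappa}\log^5n\big)=o(n).$$

So by Lemma 3.1, the probability that these conditions hold and Bob accepts another message is $n^{-\omega(1)}$. The total error is $O(n^{-a-1})$, which is at most $n^{-a}$ for large $n$. ∎

## Appendix

### A Proof of Claim 2.2

It suffices to treat $b_0=b_*$. Grouping a fixed number of consecutive symbols then gives the other values of $b_0$, since a list for a grouped symbol projects to a list for each of its parts.

Choose $Q=2^{b_*}$ with $Q^{\varepsilon/16}\ge2L$, and let $L'=\lceil8L/\varepsilon\rceil+1$. By [7], there is a constant $f$ such that $f$-folded Reed-Solomon codes of rate $1-\varepsilon/4$ can be list recovered, in time polynomial in the field size, from lists of size $L'$ of which an $\varepsilon/8$ fraction may be missed. Put

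$$u=\lceil\log(b_*N+1)\rceil,\qquad n_1=\Big\lceil\frac{fu}{(1-\varepsilon/4)b_*}\Big\rceil,\qquad n_0=\lfloor N/n_1\rfloor.$$

Since $fn_0\le b_*N<2^u$, such a code of length $n_0$ exists over $\mathbb F_{2^u}$.

We encode each of its $2^{fu}\le Q^{(1-\varepsilon/4)n_1}$ possible symbols by a word in $[Q]^{n_1}$. Say that a word *fits* a sequence of $n_1$ lists of size $L$ if it misses at most $\varepsilon n_1/16$ of them. A uniform word fits with probability at most

$$2^{n_1}(L/Q)^{(1-\varepsilon/16)n_1}\le Q^{-(1-\varepsilon/8)n_1}.$$

For a random inner encoding, count the pairs consisting of a sequence of lists and a set of $L'$ symbols whose words all fit it. The expected count is at most $Q^{Ln_1}Q^{-\varepsilon n_1L'/8}<1$. As $n_1=O(\log N)$, the method of conditional expectations finds in polynomial time an encoding with no such pair.

Concatenate the two codes and pad to length $N$. The rate is $(1-\varepsilon/4)^2-o(1)\ge1-\varepsilon$. Let $\gamma=\varepsilon^2/400$. If a codeword misses at most $2\gamma N$ lists, then fewer than $\varepsilon n_0/8$ of its inner words fail to fit. It is therefore found by listing the fitting words of each inner block and running the algorithm of [7]. ∎

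### B Proof of Theorem 2.9

This is the polarizing random walk of [4]. Round $B$ up to a power of two and let $\rho=1/(2B)$. Let $W_0,\dots,W_{J-1}\in\{\pm1\}^n$ be independent strings, each of which is $u$-wise independent. Starting from $X_0=0$, define coordinatewise

$$X_{j+1}=X_j+\rho(1-|X_j|)W_j.$$

The generator outputs the signs of the coordinates of $X_J$.

By Fact 2.8, for fixed $X_j$ the value $f(X_{j+1})$ is a function of $W_j$ with growth $\frac12$ and constant coefficient $f(X_j)$. Hence each step changes the expectation of $f$ by at most $\sum_{\ell>u}2^{-\ell}=2^{-u}$. The initial value $f(0)$ is the mean of $f$ on a uniform input.

In each coordinate, $1-|X_{j+1}|$ is at most $1-|X_j|$ times a factor that equals $1+\rho$ or $1-\rho$ with equal probability. Since $\frac12(\sqrt{1+\rho}+\sqrt{1-\rho})\le1-\rho^2/8$, every coordinate satisfies

$$\mathbf E[1-|X_J|]\le\mathbf E\sqrt{1-|X_J|}\le(1-\rho^2/8)^J.$$

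The partial derivatives of $f$ are bounded by 1 on $[-1,1]^n$, so rounding to signs changes the expectation by at most $n(1-\rho^2/8)^J$. The total error is at most $J2^{-u}+n(1-\rho^2/8)^J$. This is at most $n^{-A}$ for suitable $J=O(B^2\log n)$ and $u=O(\log n)$, and the seed length is $O(Ju\log n)=O(B^2\log^3n)$. ∎
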